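\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{\unskip}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\WD}{WD}
\newcommand{\cO}{\mathcal{O}}
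\newcommand{\cL}{\mathcal{L}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}

\title[Adjoint Selmer groups and reciprocity]{Adjoint Bloch--Kato Selmer groups over CM fields without deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of A'Campo, Hevesi, Thorne and Whitmore on the vanishing of adjoint Bloch--Kato Selmer groups of automorphic Galois representations over CM fields, which has no hypothesis on the residual representation. We start from the same local-global compatibility theorems, but use no deformation rings. The dual Selmer group is bounded directly, by global reciprocity and an elementary fact about complexes over a power series ring.
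\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\rho$ be an irreducible geometric $p$-adic representation of the absolute Galois group of a number field $F$. Its adjoint Bloch--Kato Selmer group $H^1_f(F,\ad\rho)$ consists of the classes in $H^1(F,\ad\rho)$ that are unramified away from $p$ and crystalline at $p$ \cite{BK}. This group is conjectured to be zero. Our purpose is to give a short proof of the following case of the conjecture, due to A'Campo, Hevesi, Thorne and Whitmore \cite{AHTWa}.

\begin{introthm}
Let $\pi$ be a regular algebraic cuspidal automorphic representation of $\GL_n$ over a CM field $F$, and let $r_{\pi,\iota}$ be the Galois representation attached to $\pi$ and an isomorphism $\iota:\overline{\bQ}_p\to\bC$. Assume that:
\begin{enumerate}
\item the group $r_{\pi,\iota}(G_{F(\zeta_{p^\infty})})$ is enormous;
\item $r_{\pi,\iota}$ has pure Weil--Deligne representation \cite[\S1]{TY} at every finite place.
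\end{enumerate}
Then $H^1_f(F,\ad r_{\pi,\iota})=0$.
\end{introthm}

This is Corollary \ref{cor:pure}. As shown in \cite{AHTWa}, it has applications to polarizable $\pi$ and to symmetric powers of non-CM elliptic curves. We deduce it from Theorem \ref{thm:general}, in which purity is weakened to genericity. That theorem contains the most general result of \cite{AHTWa}, their Theorem 5.1, one of whose hypotheses turns out to be automatic.

Most earlier results of this kind come from Taylor--Wiles patching. Allen \cite{All} treated the conjugate self-dual part of the Selmer group when the residual image is large. The residual hypothesis was removed by Newton and Thorne \cite{NT,Tho}, using an idea of Pan \cite{Pan}. For the whole Selmer group one has to patch complexes, following Calegari and Geraghty \cite{CG}, and the Galois representations exist only modulo a nilpotent ideal. A'Campo \cite{AC} dealt with this ideal under residual hypotheses, and Molin \cite{Mol} has recently applied his patching lemma to a conjecture of Venkatesh.

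The proof in \cite{AHTWa} combines these methods. It patches pseudodeformation rings and complexes of unbounded rank, passes to a $p$-adic limit while controlling $R^1\varprojlim$, localises, and passes to a second limit. The Galois action, defined modulo nilpotents, is carried through each stage. Depth estimates then identify a patched deformation ring with a quotient of a patched Hecke algebra, and this identification is descended to the original level.

There is an older method that proves no such identification. Wiles \cite[Ch.~3]{Wil} and Kisin \cite{Kis} bound Selmer groups by producing classes ramified at auxiliary primes. Khare and Patrikis \cite{KP} have recently taken this up for Hilbert modular forms satisfying the Taylor--Wiles residual hypothesis, by showing that the diamond operators have large image in the cotangent space of the Hecke algebra. Our argument is closest to theirs in spirit, but it has to work with complexes, nilpotent ideals and arbitrary residual representations. For related criteria in commutative algebra that avoid patching, see \cite{BIKa,BIKb}.

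Here is a sketch. Put $\rho=r_{\pi,\iota}$, $r=\dim H^1_f(F,\ad\rho(1))$ and $l_0=n[F^+:\bQ]-1$. Global duality reduces the theorem to the inequality $r\le l_0$. We choose exactly $r$ Taylor--Wiles places, dual to a basis of $H^1_f(F,\ad\rho(1))$, and keep a single diamond operator $1+y_i$ at each. Let $\fp$ be the prime of the Hecke algebra defined by $\pi$, and ignore for now nilpotents and bounded powers of $p$. A linear form on $\fp/\fp^2$ gives a first-order deformation of $\rho$. Reciprocity against the $i$th basis vector forbids it to ramify at the $i$th place, so
\[ y_i\in\fp^2 . \]
This relation, proved at finite level, is all that we retain from the Galois side. Now the $\pi$-part of the homology is computed, in the limit, by a minimal complex of length $l_0$ over a power series ring in the $y_i$. Hecke operators are semisimple on cusp forms, so $\fp$ acts by matrices with entries in $\fa=(y_1,\dots,y_r)$. Hence $y_i$ is homotopic to a matrix with entries in $\fa^2$. A comparison of leading terms, which nilpotent errors do not disturb, shows that the homology has finite length. The complex must then have length at least $r$.

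One limit construction remains, a version of the ultraproducts of \cite{Sch18,Pan}. We apply it only to complexes and maps between them, so it needs no finiteness estimates. As in \cite{Pan,NT,AHTWa}, we isolate the $\pi$-part by inverting a discriminant.

The deep input is local-global compatibility for torsion classes, from the preprints \cite{Hev,AHTWb}. It is stated as Theorem \ref{thm:lgc}; we quote it without proof, as \cite{AHTWa} does. Besides standard facts, we also quote a theorem of Liu \cite{Liu} and a lifting result for pseudocharacters from \cite{NT}. Both underlie the original proof as well.

\subsection*{Notation}
We write $G_F$ for an absolute Galois group, $G_{F,S}$ for its maximal quotient unramified outside $S$, and $\epsilon$ for the $p$-adic cyclotomic character. At a finite place $v$ we have the residue field $k(v)$ of order $q_v$, the inertia and Weil groups $I_{F_v}\subset W_{F_v}\subset G_{F_v}$, and a lift $\Frob_v$ of geometric Frobenius. CM fields are totally complex, and $F^+$ is the maximal totally real subfield. The representation $r_{\pi,\iota}$ is that of \cite{HLTT,Sch15}, and $\rec^T$ is the Tate-normalised local Langlands correspondence. Coefficients lie in a finite extension $E/\bQ_p$ with ring of integers $\cO$.

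A Weil--Deligne representation $V$ is \emph{generic} if $\Hom(V,V(1))=0$. A local Galois representation is generic if its Weil--Deligne representation is.

A subgroup $H\le\GL_n(\cO)$ is \emph{enormous} if $M_n(E)$ is spanned by the eigenprojectors of those elements of $H$ that have $n$ distinct eigenvalues in $E$. The span is $H$-stable, so on taking its orthogonal complement for the trace form we recover the definition in \cite{NT,AHTWa}. The property persists when $E$ is enlarged, and it implies that $H$ itself spans $M_n(E)$.

Complexes are indexed homologically, and $\simeq$ denotes chain homotopy.

\section{Preliminaries in homological algebra}

Let $\Omega$ be a field, $\Omega[y]=\Omega[y_1,\dots,y_r]$ and $\fa=(y_1,\dots,y_r)$. Call a complex $C$ of $\Omega[y]$-modules \emph{formally flat} if, for every $N\ge1$, the terms of $C/\fa^N$ are flat over $\Omega[y]/\fa^N$. They need not be finitely generated.

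\begin{lemma}\label{lem:minimal}
The $\fa$-adic completion of a formally flat complex $C$ is homotopy equivalent to a complex $P$ with $P_q=H_q(C/\fa)\llbracket y\rrbracket$ and $dP\subset\fa P$.
\end{lemma}

\begin{proof}
Let $V=C/\fa$. By flatness, an $\Omega$-linear section of $C_q\to V_q$ identifies $C_q/\fa^N$ with $V_q\otimes\Omega[y]/\fa^N$ for all $N$, and so identifies $\widehat C_q$ with $V_q\llbracket y\rrbracket$. Write $V_q=H_q\oplus L_q\oplus dL_{q+1}$, where $H_q\oplus dL_{q+1}$ is the space of cycles. The map
\[ (1,1,d):H_q\llbracket y\rrbracket\oplus L_q\llbracket y\rrbracket\oplus L_{q+1}\llbracket y\rrbracket\to\widehat C_q \]
is bijective modulo $\fa$, hence bijective. The last two summands form a contractible, termwise split subcomplex. Take $P$ to be the quotient.
\end{proof}

\begin{proposition}\label{prop:length}
Let $C$ be a formally flat complex such that $H_*(C/\fa)$ is non-zero, finite-dimensional, and concentrated in degrees $[q_0,q_0+l_0]$. Suppose given $M\ge1$ and, for $i=1,\dots,r$, morphisms of formally flat complexes $\beta_i:C\to C'_i$ and $\gamma_i:C'_i\to C$ such that:
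\begin{enumerate}
\item the reductions of $\beta_i$ and $\gamma_i$ modulo $\fa$ are zero on homology;
\item $(y_i-\gamma_i\beta_i)^M$ annihilates $H_*(C/\fa^N)$ for every $N\ge1$.
\end{enumerate}
Then $r\le l_0$.
\end{proposition}

\begin{proof}
The hypotheses are preserved by completion and homotopy equivalence, so we may replace $C$ and $C'_i$ by the complexes $P$ and $P'_i$ of Lemma \ref{lem:minimal}. Then $P$ is finite free over $\Omega\llbracket y\rrbracket$. By (1), $\beta_i$ and $\gamma_i$ vanish modulo $\fa$, so $\gamma_i\beta_i(P)\subset\fa^2P$.

Let $B\subset Z\subset P$ be the boundaries and cycles, with the filtrations induced by the $\fa$-adic filtration of $P$. If $z\in Z\cap\fa^jP$, then
\[ y_i^Mz\equiv(y_i-\gamma_i\beta_i)^Mz \pmod{\fa^{j+M+1}P}, \]
and the right-hand side lies in $B+\fa^{j+M+1}P$, by (2). Thus each $y_i^M$ annihilates the finitely generated graded $\Omega[y]$-module $\gr Z/\gr B$. This module therefore vanishes in all degrees $j\ge j_0$, for some $j_0$. In other words, $Z\cap\fa^jP\subset B+(Z\cap\fa^{j+1}P)$ for $j\ge j_0$. Krull's intersection theorem gives $\fa^{j_0}Z\subset\bigcap_j(B+\fa^jP)=B$, so $H_*(P)$ has finite length.

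The rest is the simplest case of the dimension estimate used in \cite{CG,Han}. Put $P^{(s)}=P/(y_1,\dots,y_s)$ and consider the exact sequence
\[ 0\to P^{(s-1)}\xrightarrow{y_s}P^{(s-1)}\to P^{(s)}\to0 . \]
By induction, each $H_*(P^{(s)})$ has finite length. If $H_q(P^{(s-1)})\ne0$, then $y_s$ is not injective on it, and so $H_{q+1}(P^{(s)})\ne0$. Let $q\ge q_0$ be the least degree with $P_q\ne0$. Then $H_q(P)\ne0$, so $H_{q+r}(P/\fa)\ne0$, and $q+r\le q_0+l_0$.
\end{proof}

\begin{para}\label{para:limit}
Our complexes will be obtained as follows. Since $p$ is not nilpotent in $\Lambda=\prod_{m\ge1}\cO/p^m$, we can fix a homomorphism from $\Lambda$ to a field $\Omega$ in which $p\ne0$. Then $\cO\to\Omega$ is injective. Given $\cO/p^m$-modules $V_m$ ($m\ge1$), put
\[ \cL(V_m)=\Omega\otimes_\Lambda\prod_mV_m . \]
The functor $\cL$ is additive and right exact. In particular it preserves complexes and homotopies, and commutes with tensor product by a finite free $\cO$-module. It is unaffected by changing finitely many $V_m$.

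Let $R_m=\cO[y_1,\dots,y_r]/(p^m,\fa^m)$. Suppose that each $C_m$ is a complex of free $R_m$-modules with an endomorphism $U$. Then
\[ C=\cL(C_m)[U^{-1}]=\varinjlim\bigl(\cL(C_m)\xrightarrow{U}\cL(C_m)\xrightarrow{U}\cdots\bigr) \]
is formally flat, and
\begin{equation}\label{eq:homology}
H_*(C/\fa^N)=H_*(\cL(C_m/\fa^N))[U^{-1}].
\end{equation}
Indeed, $\cL(C_m)/\fa^N=\cL(C_m/\fa^N)$. Its terms are free over $\Omega[y]/\fa^N$, because for $m\ge N$ the terms of $C_m/\fa^N$ are isomorphic to those of $(C_m/\fa)\otimes_\cO\cO[y]/\fa^N$. Finally, filtered colimits are exact and preserve flatness.
\end{para}

\section{Dual Selmer groups}\label{sec:galois}

Let $F$ be a CM field, $S$ a finite set of finite places containing those above $p$, and $\rho:G_{F,S}\to\GL_n(\cO)$ a continuous representation. In this section we assume that:
\begin{itemize}
\item $\rho(G_{F(\zeta_{p^\infty})})$ is enormous, so that $\rho\otimes E$ is absolutely irreducible;
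\item $\rho$ is semistable above $p$, with Hodge--Tate weights in an interval $[a,b]$;
\item $\rho$ is generic at each place of $S$.
\end{itemize}
Let $W=\ad\rho=M_n(\cO)$, $W_E=W\otimes E$ and $W_{E/\cO}=W_E/W$. The trace form identifies $W$ with its dual. We use genericity through the equalities
\begin{equation}\label{eq:generic}
\begin{aligned}
H^1_f(F_v,W_E(1))&=0 &&(v\in S,\ v\nmid p),\\
H^1_g(F_v,W_E)&=H^1_f(F_v,W_E) &&(v\mid p).
\end{aligned}
\end{equation}
The first holds because $H^1_f$ and $H^0$ have the same dimension when $v\nmid p$. The second is \cite[Remark 1.2.9]{All}. Put
\[ r=\dim_EH^1_f(F,W_E(1)),\qquad l_0=n[F^+:\bQ]-1 . \]

\begin{lemma}\label{lem:euler}
We have $\dim_EH^1_f(F,W_E)\le r-l_0$.
\end{lemma}

\begin{proof}
By Poitou--Tate duality \cite[Ch.~II]{FPR}, the difference $\dim_EH^1_f(F,W_E)-r$ equals
\[ h^0(F,W_E)-h^0(F,W_E(1))+\sum_{v\mid p}\dim_E D_{\mathrm{dR},v}(W_E)/\mathrm{Fil}^0-\sum_{v\mid\infty}h^0(F_v,W_E). \]
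This is at most $1+[F:\bQ]\,n(n-1)/2-[F^+:\bQ]\,n^2=-l_0$.
\end{proof}

The next lemma is the usual argument for choosing Taylor--Wiles places; compare \cite[\S2]{NT}.

\begin{lemma}\label{lem:dual}
There are $\sigma_1,\dots,\sigma_r\in G_{F(\zeta_{p^\infty})}$ and cocycles $\psi_1,\dots,\psi_r:G_{F,S}\to W(1)$ with the following properties.
\begin{enumerate}
\item $\rho(\sigma_i)$ has distinct eigenvalues $\alpha_{i1},\dots,\alpha_{in}\in\cO$.
\item $\psi_k$ defines a class in $H^1_f(F,W_E(1))$, and its class in $H^1(F_v,W(1))$ is zero for each $v\in S$ prime to $p$.
\item We have $\psi_k(\sigma_i)=g_{ik}(\rho(\sigma_i))+[\rho(\sigma_i),Z_{ik}]$ with $g_{ik}\in\cO[X]$ and $Z_{ik}\in W$, where $g_{ik}(\alpha_{i1})\ne0$ if and only if $i=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the image of $G_F$ in $\mathrm{PGL}_n(E)\times\bZ_p^\times$ under $(\rho,\epsilon)$. Its Lie algebra is a $\bQ_p[G_F]$-submodule of $\mathfrak{pgl}_n(E)\oplus\bQ_p$ that surjects onto $\bQ_p$. As $\rho\otimes E$ is absolutely irreducible, $\mathfrak{pgl}_n(E)$ is semisimple and has no invariants. So the Lie algebra contains $0\oplus\bQ_p$, and $\Gamma$ contains an element $(1,z)$ with $z\ne1$. This element is central and acts on $W_E(1)$ by $z$, whence
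\begin{equation}\label{eq:sah}
H^1(\Gamma,W_E(1))=0 .
\end{equation}

Consider pairs $(\sigma,e)$, where $\sigma\in G_{F(\zeta_{p^\infty})}$, the matrix $\rho(\sigma)$ has $n$ distinct eigenvalues in $\cO$, and $e$ is one of its eigenprojectors. Each pair defines a linear form $\psi\mapsto\tr(e\psi(\sigma))$ on $H^1_f(F,W_E(1))$. These forms span the dual space. Indeed, if $\psi$ represents a non-zero class, then \eqref{eq:sah} gives $g\in\ker(G_F\to\Gamma)$ with $\psi(g)\ne0$. Since the image is enormous, some pair has $\tr(e\psi(g))\ne0$. Now $\rho(g)$ is scalar, so $(g\sigma,e)$ is also a pair, and $\psi(g\sigma)=\psi(g)+\psi(\sigma)$. One of the two forms is therefore non-zero on $\psi$.

Choose pairs $(\sigma_i,e_i)$ giving a basis of the dual space, and cocycles $\psi_k$ representing the dual basis. Number the eigenvalues so that $e_i$ belongs to $\alpha_{i1}$. Since $W_E=E[\rho(\sigma_i)]\oplus[\rho(\sigma_i),W_E]$, we have an expression as in (3) with coefficients in $E$, and $g_{ik}(\alpha_{i1})=\tr(e_i\psi_k(\sigma_i))$. Multiplying the $\psi_k$ by a large power of $p$ makes everything integral and, by \eqref{eq:generic}, gives (2).
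\end{proof}

We fix these data from now on.

\begin{definition}\label{def:TW}
A \emph{Taylor--Wiles set of level $m$} is a set $Q=\{v_1,\dots,v_r\}$ of $r$ places outside $S$, with a choice of decomposition groups, such that for all $i$ and $k$:
\begin{itemize}
\item $q_{v_i}\equiv1$, $\rho(\Frob_{v_i})\equiv\rho(\sigma_i)$ and $\psi_k(\Frob_{v_i})\equiv\psi_k(\sigma_i)$ modulo $p^m$;
\item $\rho(\Frob_{v_i})$ has distinct eigenvalues $\alpha^Q_{i1},\dots,\alpha^Q_{in}\in\cO$, with $\alpha^Q_{ij}\equiv\alpha_{ij}$ modulo $p^m$.
\end{itemize}
We write $\tau_i\in I_{F_{v_i}}$ for a lift of a generator of the quotient $\bZ_p(1)$ of tame inertia.
\end{definition}

The conditions hold once $\Frob_{v_i}$ is close enough to $\sigma_i$ in $G_{F,S}$. By Chebotarev's theorem, each $v_i$ can thus be chosen from a set of positive density.

\begin{para}
For $v\mid p$, let $\fs_v\subset\cO\llbracket G_{F_v}\rrbracket$ be the ideal of elements that annihilate every semistable representation over $E$ with Hodge--Tate weights in $[a,b]$. Liu's theorem \cite{Liu} says that a representation with a stable lattice $L$ is semistable if each $L/p^sL$ is a subquotient of a lattice in a semistable representation with weights in $[a,b]$.

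It follows that \emph{a representation annihilated by $\fs_v$ is semistable}. For $\fs_v$ is the intersection of the filtered family of open ideals $\operatorname{Ann}(L'/p^sL')$, where $L'$ runs over lattices in semistable representations with weights in $[a,b]$. By compactness, every open ideal containing $\fs_v$ contains one of these. So a finite module killed by $\fs_v$ is a subquotient of a sum of copies of some $L'/p^sL'$.

Let $G$ be a profinite group acting through $\rho$. Continuous cocycles $\phi$ of $G$ in $W_E$ or $W_{E/\cO}$ correspond, by $\partial(g)=\phi(g)\rho(g)$, to \emph{derivations}: continuous $\cO$-linear maps $\partial$ on $\cO\llbracket G\rrbracket$ with $\partial(xx')=\partial(x)\rho(x')+\rho(x)\partial(x')$.
\end{para}

\begin{lemma}\label{lem:atp}
There is a non-zero $c_1\in\cO$ with the following property. Let $v\mid p$, and let $\phi:G_{F_v}\to W_{E/\cO}$ be a cocycle whose derivation vanishes on $\fs_v$. Then the class of $c_1\phi$ lies in the image of $H^1_f(F_v,W_E)$.
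\end{lemma}

\begin{proof}
The group $G_{F_v}$ is topologically finitely generated, so the module $\mathcal D$ of derivations into $W_{E/\cO}$ that vanish on $\fs_v$ embeds in a finite sum of copies of $E/\cO$. Choose $c_1$ so that $c_1\mathcal D$ is divisible for each $v\mid p$. An element $\partial_0\in c_1\mathcal D$ is then the first term of a sequence in $\mathcal D$ with $p\partial_{s+1}=\partial_s$. This sequence is a derivation into $\varprojlim_pW_{E/\cO}=W_E$ that lifts $\partial_0$ and vanishes on $\fs_v$. The corresponding self-extension of $\rho\otimes E$ is killed by $\fs_v$, so it is semistable. Its class lies in $H^1_g(F_v,W_E)$, and we apply \eqref{eq:generic}.
\end{proof}

\begin{para}\label{para:NT}
We use \cite[Proposition 2.7]{NT} in the following form. Let $G$ be a profinite group surjecting onto $G_{F,S}$. Suppose that a continuous group determinant of $G$ over $\cO\oplus\varepsilon E/\cO$, where $\varepsilon^2=0$, lifts that of $\rho$ and has trace $\tr\rho+\varepsilon\xi$. Then there is a derivation $\partial:\cO\llbracket G\rrbracket\to W_{E/\cO}$ with $\tr\partial=c_2\xi$. Here $c_2$ is a power of $p$ that depends only on the image of $\rho$. We enlarge $c_2$ so that also $c_2W\subset\rho(\cO[G_F])$.
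\end{para}

\begin{proposition}\label{prop:reciprocity}
For each non-zero $\eta_0\in\cO$ there is a non-zero $c\in\cO$ with the following property. Let $Q$ be a Taylor--Wiles set of any level $m$. Let $T$ be a finite $\cO$-algebra with an augmentation $\theta:T\to\cO$, and put $\fp=\ker\theta$. Let $\Tr:\cO\llbracket G_{F,S\cup Q}\rrbracket\to T$ be the trace of a continuous group determinant that lifts that of $\rho$ along $\theta$. Assume that:
\begin{enumerate}
\item On $W_{F_{v_i}}$ we have $\Tr=\sum_{j=1}^n\chi_{ij}$, for characters $\chi_{ij}:W_{F_{v_i}}\to T^\times$ such that $\theta\circ\chi_{ij}$ is unramified and sends $\Frob_{v_i}$ to $\alpha^Q_{ij}$.
\item There is $\eta\in T$ with $\theta(\eta)=\eta_0$ such that $\eta\Tr(xg)=0$ for all $v\mid p$, $x\in\fs_v$ and $g\in G_F$.
\end{enumerate}
Put $y_{ij}=\chi_{ij}(\tau_i)-1\in\fp$. Then for $k=1,\dots,r$ we have
\[ c\,y_{k1}\in\fp^2+p^m\fp+(y_{ij}:1\le i\le r,\ 2\le j\le n). \]
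\end{proposition}

\begin{proof}
Take $c=\eta_0c_1c_2^2\prod_ig_{ii}(\alpha_{i1})$. Let $\mu:\fp\to E/\cO$ be an $\cO$-linear map that kills the ideal on the right. It suffices to show that $c\mu(y_{k1})=0$.

Extend $\mu$ by zero to $T=\cO\oplus\fp$. Then $\theta+\varepsilon\mu$ is a ring homomorphism, so \S\ref{para:NT} gives a derivation $\partial'$ with $\tr\partial'=c_2\,\mu\circ\Tr$. Put $\partial=c_2\partial'$, and let $\phi:G_{F,S\cup Q}\to W_{E/\cO}$ be its cocycle. If $\rho(x)=0$, then $\tr(\partial'(x)\rho(x'))=c_2\mu(\Tr(xx'))$ for all $x'$. Since $c_2W\subset\rho(\cO[G_F])$, we obtain for such $x$:
\begin{gather}
\tr(\partial(x)\rho(x'))=c_2^2\,\mu(\Tr(xx')), \label{eq:A}\\
\partial(x)=0\quad\text{if }\mu(\Tr(xg))=0\text{ for all }g\in G_F. \label{eq:B}
\end{gather}
We now compute the terms of the reciprocity law
\[ \sum_v\inv_v(\eta_0c_1\phi\cup\psi_k)=0\quad\text{in }E/\cO . \]
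The infinite places are complex, and both classes are unramified outside $S\cup Q$. So only places of $S\cup Q$ can contribute. Those $v\in S$ that are prime to $p$ contribute zero, by Lemma \ref{lem:dual}(2).

Let $v\mid p$ and $x\in\fs_v$. Then $\rho(x)=0$, so $\Tr(xg)\in\fp$, and
\[ \eta_0\Tr(xg)=(\eta_0-\eta)\Tr(xg)\in\fp^2 . \]
By \eqref{eq:B}, $\eta_0\partial$ vanishes on $\fs_v$. By Lemma \ref{lem:atp}, the class of $\eta_0c_1\phi$ at $v$ comes from $H^1_f(F_v,W_E)$. This is orthogonal to $H^1_f(F_v,W_E(1))$ by \cite[Proposition 3.8]{BK}, so $v$ contributes zero.

Finally let $v=v_i$. As $\psi_k$ is unramified, $\inv_v(\phi\cup\psi_k)$ is a unit multiple of $\tr(\phi(\tau_i)\psi_k(\Frob_v))$. This is the usual formula for the cup product under the identification $H^2(F_v,E/\cO(1))=H^1(k(v),H^1(I_{F_v},E/\cO(1)))$. The element $\phi(\tau_i)=\partial(\tau_i-1)$ is killed by $p^m$, by \eqref{eq:B}. The homomorphism $\phi|_{I_{F_v}}$ is Frobenius-equivariant and $q_v\equiv1$ modulo $p^m$, so $\phi(\tau_i)$ commutes with $\rho(\Frob_v)$, and hence with $\rho(\sigma_i)$. It is therefore orthogonal to the commutator in Lemma \ref{lem:dual}(3). Using Definition \ref{def:TW} and then \eqref{eq:A}, we find
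\begin{align*}
\tr\bigl(\phi(\tau_i)\psi_k(\Frob_v)\bigr)
&=\tr\bigl(\partial(\tau_i-1)\,g_{ik}(\rho(\Frob_v))\bigr)\\
&=c_2^2\,\mu\Bigl(\sum_jy_{ij}\,g_{ik}(\chi_{ij}(\Frob_v))\Bigr)
=c_2^2\,g_{ik}(\alpha_{i1})\,\mu(y_{i1}).
\end{align*}
This vanishes unless $i=k$. The reciprocity law thus says that $\eta_0c_1c_2^2\,g_{kk}(\alpha_{k1})\mu(y_{k1})=0$.
\end{proof}

\section{Homology at auxiliary level}\label{sec:main}

We first prove the vanishing theorem under hypotheses that can be arranged by base change. They are removed in \S\ref{sec:general}.

\begin{theorem}\label{thm:special}
Let $\pi$ be a regular algebraic cuspidal automorphic representation of $\GL_n$ over a CM field $F$, and let $\rho:G_F\to\GL_n(\cO)$ be a model of $r_{\pi,\iota}$. Assume that:
\begin{enumerate}
\item $\rho(G_{F(\zeta_{p^\infty})})$ is enormous.
\item At every finite place, $\pi$ has an Iwahori-fixed vector and $\rho$ is generic.
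\item Each rational prime that equals $p$, ramifies in $F$, or lies below a ramified place of $\pi$ splits in some imaginary quadratic subfield of $F$.
\item $[F^+_{\bar v}:\bQ_p]<\frac14[F^+:\bQ]$ for each place $\bar v\mid p$ of $F^+$.
\end{enumerate}
Then $H^1_f(F,\ad\rho\otimes E)=0$.
\end{theorem}

\begin{para}\label{para:setup}
Conditions (3) and (4) are needed only for local-global compatibility. For the same reason we make the following choices, which are those of \cite[\S4]{AHTWa}. We enlarge $E$ when convenient.

Choose a place $u$ above an odd prime, different from $p$, that is unramified in $F$ and for $\pi$, and that splits in an imaginary quadratic subfield of $F$. Let $S$ consist of all places whose residue characteristic is $p$, that of $u$, or that of a ramified place of $\pi$. Let $K=\prod_vK_v$, where $K_v=\GL_n(\cO_{F_v})$ for $v\notin S$, the group $K_v$ is the Iwahori subgroup for $v\in S-\{u\}$, and $K_u$ is the principal congruence subgroup. Then $K$ is neat.

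Choose also a prime $\ell$, not below $S$, that splits completely in $F$. Twist $\pi$ by a large power of the norm, so that $\rho\oplus(\rho^{c,\vee}\otimes\epsilon^{1-2n})$ is generic above $\ell$; here $\rho^c$ is the conjugate of $\rho$ by complex conjugation. The twist changes neither the hypotheses nor $\ad\rho$.

By \cite[Theorem 1.2.1]{AHTWb}, recalled in \S\ref{sec:general}, the representation $\rho$ is semistable above $p$. Fix an interval $[a,b]$ containing its Hodge--Tate weights. Then \S\ref{sec:galois} applies, and by Lemma \ref{lem:euler} we must show that $r\le l_0$. We use only Taylor--Wiles sets whose residue characteristics are distinct, different from $\ell$, and split in an imaginary quadratic subfield of $F$. These exist at every level, because the places of degree one have density one.
\end{para}

\begin{para}
We recall some standard constructions; see \cite[\S\S2.1--2.2]{ACC} and \cite[\S6]{KT}. Let $X$ be the quotient of $\GL_n(F\otimes\mathbb R)$ by a maximal compact subgroup and by $\mathbb R^\times$, and let $d=\dim X$. Let $\mathcal V$ be a $K$-stable $\cO$-lattice in the algebraic representation for which $\pi$ is cohomological. For an open subgroup $K'\le K$, put
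\[ C(K')=\operatorname{Sing}_\bullet\bigl(\GL_n(F)\backslash(X\times\GL_n(\bA_F^\infty)),\cO\bigr)\otimes_{\cO[K']}\mathcal V^\vee . \]
This complex of free $\cO$-modules computes the homology of the locally symmetric space of level $K'$, which is finitely generated and lies in degrees $[0,d]$. Hecke operators away from $p$ act on the complex itself.

Let $\bT^S$ be the spherical Hecke algebra over $\cO$ away from $S$, and let $\theta:\bT^S\to\cO$ be the eigenvalue system of $\iota^{-1}\pi^\infty$. The Hecke polynomial $P_v(Y)\in\bT^S[Y]$ satisfies $\theta(P_v)=\det(Y-\rho(\Frob_v))$.

For a Taylor--Wiles set $Q$, let $K_0(Q)\le K$ be the subgroup of Iwahori level at $Q$. Let $K_1(Q)$ be the kernel of the map from $K_0(Q)$ to the maximal $p$-power quotient $\Delta_Q$ of $\prod_i(k(v_i)^\times)^n$. Then $C(K_1(Q))$ is a complex of free $\cO[\Delta_Q]$-modules, with coinvariants $C(K_0(Q))$. Both complexes carry compatible actions of the commutative ring
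\[ \bT_Q=\bT^{S\cup Q}\otimes_\cO A[\Delta_Q],\qquad A=\cO[X_{ij}^{\pm1}:1\le i\le r,\ 1\le j\le n]. \]
Here $A[\Delta_Q]$ acts through the Tate-normalised Bernstein operators $t_{v_i,j}(x)$, $x\in F_{v_i}^\times$, of \cite[\S2.2]{ACC}. By local class field theory these give characters $\chi_{ij}:W_{F_{v_i}}\to\bT_Q^\times$ with $\chi_{ij}(\Frob_{v_i})=X_{ij}$. The elements $\chi_{ij}(\tau_i)=1+y_{ij}$ generate the $nr$ cyclic factors of $\Delta_Q$.

The group $\Sigma=(S_n)^r$ permutes the variables of $A$. We identify $\bT^S$ with $\bT^{S\cup Q}\otimes A^\Sigma\subset\bT_Q$ by $P_{v_i}(Y)=\prod_j(Y-X_{ij})$. Extend $\theta$ to $\theta_Q:\bT_Q\to\cO$ by $X_{ij}\mapsto\alpha^Q_{ij}$ and $y_{ij}\mapsto0$, and put $\fp_Q=\ker\theta_Q$.

Let $T_Q$ be the image of $\bT_Q$ in $\End_\cO H_*(C(K_1(Q)))$. It is a finite $\cO$-algebra. Each $\pi_{v_i}$ is an irreducible unramified principal series, so every ordering of its parameters occurs on its Iwahori-fixed vectors. As $\pi$ contributes to the homology, $\theta_Q$ factors through a local factor $T_{Q,\fm}$ of $T_Q$.
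\end{para}

\begin{theorem}[\cite{Hev,AHTWb}]\label{thm:lgc}
There are an integer $M_0\ge1$ and a spherical Hecke operator $\eta$ at $\ell$ with $\theta(\eta)\ne0$, both independent of $Q$, with the following property. For each $Q$ there are an ideal $J\subset T_{Q,\fm}$ with $J^{M_0}=0$ and a continuous $n$-dimensional group determinant of $G_{F,S\cup Q}$ over $T_{Q,\fm}/J$, with trace $\Tr$, such that:
\begin{enumerate}
\item $\Frob_v$ has characteristic polynomial $P_v$ for each $v\notin S\cup Q$;
\item $\Tr=\sum_j\chi_{ij}$ on $W_{F_{v_i}}$;
\item $\eta\Tr(xg)=0$ for all $v\mid p$, $x\in\fs_v$ and $g\in G_F$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) come from \cite[Theorem 1.6]{Hev}, and part (3) from \cite[Lemma 5.2.7, Proposition 5.2.8]{AHTWb}. We follow the form in which these results are quoted in \cite[\S4]{AHTWa}, weakened in two ways. We keep only the action on homology. Also, the assertion at $p$ there is that $\eta$ kills the ideal cutting out the semistability condition of \cite{WWE} with weights in $[a,b]$. Modulo that ideal, the determinant factors through a Cayley--Hamilton algebra that is a limit of subquotients of semistable lattices with these weights. The image of $\fs_v$ in such an algebra is zero, so $\Tr(xg)$ lies in the ideal.

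\begin{para}
For each $m\ge1$, the elements $1+y_i$ of the finite ring $R_m$ of \S\ref{para:limit} have $p$-power order. We can therefore fix a Taylor--Wiles set $Q_m$, of level at least $m$, for which there is a homomorphism
\[ \cO[\Delta_{Q_m}]\to R_m,\qquad y_{i1}\mapsto y_i,\quad y_{ij}\mapsto0\ \ (j\ge2). \]
Put $C_m=C(K_1(Q_m))\otimes_{\cO[\Delta_{Q_m}]}R_m$. This is a complex of free $R_m$-modules with an action of $\bT_{Q_m}$, and $C_m/\fa=C(K_0(Q_m))/p^m$.
\end{para}

\begin{corollary}\label{cor:relation}
There are $M\ge1$ and a non-zero $c\in\cO$ such that, for all $m$ and $i$, some $u_{i,m}\in\fp_{Q_m}^2$ satisfies $(cy_i-u_{i,m})^M\simeq0$ on $C_m$.
\end{corollary}

\begin{proof}
Let $Q=Q_m$. The map $\theta_Q$ kills the nilpotent ideal $J$. By Chebotarev's theorem it sends the determinant of Theorem \ref{thm:lgc} to that of $\rho$. So Proposition \ref{prop:reciprocity} applies to $T_{Q,\fm}/J$, with $\eta_0=\theta(\eta)$. The kernel of $T_Q\to T_{Q,\fm}$ is generated by an idempotent in $\fp_QT_Q$, so it lies in $\fp_Q^2T_Q$. Hence there are $u_{i,m}\in\fp_Q^2$ and $z\in\bT_Q$, with $z$ acting as zero on $C_m$, such that the image of $x=cy_{i1}-u_{i,m}-z$ in $T_Q$ lies in $J$.

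Thus $x^{M_0}$ is zero on the homology of $C(K_1(Q))$. This homology lies in $d+1$ degrees, so induction on truncations shows that $x^{M_0(d+1)}$ is zero in the derived category of $\cO[\Delta_Q]$-modules. It is then null-homotopic, because the complex consists of free modules and vanishes in negative degrees. Take $M=M_0(d+1)$ and tensor with $R_m$.
\end{proof}

We have no further use for Galois representations. It remains to find an operator $U$ that isolates $\pi$.

\begin{lemma}\label{lem:t}
There are $t\in\bT^S$ with $\theta(t)\ne0$ and an integer $q_0$ such that:
\begin{enumerate}
\item $tx\simeq0$ on $C(K)$ for every $x\in\ker\theta$;
\item $tH_*(C(K))[1/p]$ is non-zero and concentrated in degrees $[q_0,q_0+l_0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Fra,FS}, the cohomology with complex coefficients is the direct sum of a cuspidal and an Eisenstein part. The eigenvalue systems in the Eisenstein part are those of isobaric sums with more than one term, so they differ from $\theta$ by \cite{JS}. The cuspidal part is a semisimple $\bT^S$-module in which $\theta$ occurs. It lies in degrees $[q_0,q_0+l_0]$, where $q_0=[F^+:\bQ]\,n(n-1)/2$, by \cite[Lemme 3.14]{Clo}; compare the proof of \cite[Theorem 2.4.10]{ACC}.

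Dually, the generalised $\theta$-eigenspace of $H_*(C(K))[1/p]$ is non-zero, is killed by $\ker\theta$, and lies in these degrees. Choose $t\in\bT^S$ acting as a non-zero multiple of the projector onto it. The complex $C(K)$ is homotopy equivalent to a bounded complex of finite free $\cO$-modules. So its endomorphisms up to homotopy form a finitely generated $\cO$-module, whose torsion consists of those that vanish on $H_*(C(K))[1/p]$. Multiplying $t$ by a power of $p$ that kills this torsion gives (1).
\end{proof}

\begin{para}\label{para:iwahori}
Since $q_v\equiv1$ modulo $p^m$ for $v\in Q_m$, the Bernstein presentation identifies the Iwahori--Hecke algebra at $Q_m$, modulo $p^m$, with $(A/p^m)\rtimes\Sigma$; see \cite[\S5]{KT} and \cite[\S3]{NT}. Thus $\Sigma$ acts on $C_m/\fa$, commuting with $\bT^S$, and $wxw^{-1}=w(x)$ for $w\in\Sigma$ and $x\in A$. The projection and transfer maps
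\[ \cor:C_m/\fa\to C(K)/p^m,\qquad \res:C(K)/p^m\to C_m/\fa \]
are $\bT^S$-linear, and they satisfy $\res\circ\cor=\sum_{w\in\Sigma}w$ and $\cor\circ\res=|\Sigma|$.
\end{para}

The next lemma is a variant of \cite[Proposition 3.1]{NT}. We write $h(\alpha)$ for the value of $h\in A$ at $X_{ij}=\alpha_{ij}$.

\begin{lemma}\label{lem:U}
There are $h\in A$ with $h(\alpha)\ne0$ and finitely many $x_s,x'_s\in A$ such that $U=th$ has the following properties for every $m$:
\begin{enumerate}
\item $U=\sum_sx_s\circ\res\circ\,t\circ\cor\circ\,x'_s$ on $C_m/\fa$;
\item $Ux\simeq0$ on $C_m/\fa$ for every $x\in\fp_{Q_m}$;
\item $\cor\circ\bigl(\sum_{w\in\Sigma}wUw^{-1}\bigr)\circ\res\simeq|\Sigma|\,h(\alpha)\,t$ on $C(K)/p^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $w\ne1$ in $\Sigma$, choose a variable $X_w$ among the $X_{ij}$ that $w$ moves. Put
\[ \delta=\prod_{w\ne1}(X_w-w(X_w)),\qquad f=\prod_i\prod_{j\ne j'}(X_{ij}-\alpha_{ij'}),\qquad h=f\delta . \]
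Then $h(\alpha)\ne0$, while $w(h)(\alpha)=0$ for $w\ne1$.

(1) The operation $z\mapsto zX_w-w(X_w)z$ on $A\rtimes\Sigma$ multiplies the coefficient of $w'\in\Sigma$ by $w'(X_w)-w(X_w)$. Applying these operations in turn to $\sum_{w'}w'$ yields $\delta$. So $\delta$, and therefore $h$, is a finite sum of terms $x(\sum_{w'}w')x'$ with $x,x'\in A$. Now use \S\ref{para:iwahori}.

(2) The same expression for $\delta$, with Lemma \ref{lem:t}(1), shows that $t\delta x\simeq0$ on $C_m/\fa$ for $x\in\ker\theta$. The $y_{ij}$ and $p^m$ act as zero on this complex. Modulo these, $\fp_{Q_m}$ is generated by $\ker\theta$ and the elements $X_{ij}-\alpha_{ij}$. Finally, $f\cdot(X_{ij}-\alpha_{ij})$ is divisible by
\[ \prod_{j'=1}^n(X_{ij}-\alpha_{ij'})\equiv\theta(P_{v_i})(X_{ij})-P_{v_i}(X_{ij})\pmod{p^m}, \]
where we have used $P_{v_i}(X_{ij})=0$. The right-hand side lies in $(\ker\theta)\bT_{Q_m}$.

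(3) We have $\sum_wwUw^{-1}=t\sum_ww(h)$. The element $\sum_ww(h)$ lies in $A^\Sigma\subset\bT^S$, and its image under $\theta$ is congruent to $h(\alpha)$ modulo $p^m$. Apply Lemma \ref{lem:t}(1) and the identity $\cor\circ\res=|\Sigma|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:special}]
We check the hypotheses of Proposition \ref{prop:length} for the formally flat complex $C=\cL(C_m)[U^{-1}]$ of \S\ref{para:limit}.

Put $H=H_*(\cL(C_m/\fa))$. By Lemma \ref{lem:U}(2), we have $U^2=\theta(t)h(\alpha)U$ on $H$, and the scalar is non-zero in $\Omega$. So \eqref{eq:homology} gives
\[ H_*(C/\fa)=H[U^{-1}]\cong UH . \]
Since $C(K)$ is homotopy equivalent to a bounded complex of finite free modules, we have $H_*(\cL(C(K)/p^m))=H_*(C(K))\otimes_\cO\Omega$. By Lemma \ref{lem:t}(2), the image of $t$ on this space is non-zero, finite-dimensional, and concentrated in degrees $[q_0,q_0+l_0]$. Lemma \ref{lem:U}(1) now shows that $UH$ is finite-dimensional and concentrated in the same degrees. Lemma \ref{lem:U}(3) shows that $UH\ne0$.

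Fix $i$. Write the element $u_{i,m}$ of Corollary \ref{cor:relation} as a sum of $s_m$ products of two elements of $\fp_{Q_m}$; no bound on $s_m$ is needed. This factors $u_{i,m}$ as
\[ C_m\to C_m^{\oplus s_m}\to C_m , \]
where both maps have entries in $\fp_{Q_m}$. They commute with $U$. By Lemma \ref{lem:U}(2), their products with $U$ are null-homotopic modulo $\fa$. Applying $\cL$ and inverting $U$, we obtain morphisms $\beta_i:C\to C'_i$ and $c\gamma_i:C'_i\to C$, where $C'_i=\cL(C_m^{\oplus s_m})[U^{-1}]$. By \eqref{eq:homology}, their reductions modulo $\fa$ are zero on homology.

By Corollary \ref{cor:relation}, the maps $(cy_i-u_{i,m})^M$ induce a null-homotopic endomorphism of $\cL(C_m/\fa^N)$ for every $N$. So \eqref{eq:homology} shows that $(y_i-\gamma_i\beta_i)^M$ annihilates $H_*(C/\fa^N)$. Proposition \ref{prop:length} gives $r\le l_0$, and Lemma \ref{lem:euler} gives $H^1_f(F,W_E)=0$.
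\end{proof}

\section{Deduction of the general case}\label{sec:general}

We use local-global compatibility up to semisimplification. For any regular algebraic cuspidal $\pi$ over a CM field, $r_{\pi,\iota}$ is de Rham above $p$, and $\WD(r_{\pi,\iota}|_{G_{F_v}})$ has the same semisimplification as $\rec^T(\iota^{-1}\pi_v)$ at every finite place $v$. This is proved in \cite{Var} for $v\nmid p$ and in \cite[Theorem 1.2.1]{AHTWb} for $v\mid p$.

\begin{theorem}\label{thm:general}
Let $\pi$ be a regular algebraic cuspidal automorphic representation of $\GL_n$ over a CM field $F$, and fix $\iota:\overline{\bQ}_p\to\bC$. Assume that:
\begin{enumerate}
\item the group $r_{\pi,\iota}(G_{F(\zeta_{p^\infty})})$ is enormous;
\item $r_{\pi,\iota}$ is generic at the places above $p$ and at the ramified places of $\pi$.
\end{enumerate}
Then $H^1_f(F,\ad r_{\pi,\iota})=0$.
\end{theorem}

The further hypothesis made in \cite[Theorem 5.1]{AHTWa} is \eqref{eq:sah}, whose proof used only irreducibility.

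\begin{proof}
This is a routine base change, as in \cite[\S5]{AHTWa}, \cite[\S5]{NT} and \cite[\S6.5]{ACC}. Let $\rho$ be a model of $r_{\pi,\iota}$ over $\cO$. Restriction to a finite extension is injective on $H^1_f$. It is therefore enough to find a soluble Galois CM extension $F'/F$ over which Theorem \ref{thm:special} applies.

The image of $(\rho,\epsilon)$ is a compact $p$-adic Lie group, so its Frattini quotient is finite. Choose a finite set $V$ of places whose Frobenius classes cover this quotient, avoiding the residue characteristic $p$ and those of the ramified places of $\pi$. If $V$ splits completely in $F'$, then $(\rho,\epsilon)$ has the same image on $G_{F'}$ as on $G_F$. In that case $\rho(G_{F'(\zeta_{p^\infty})})$ is enormous. As $\rho|_{G_{F'}}$ is then irreducible, the base change $\pi'$ of $\pi$ \cite{ArCl} is cuspidal, with $r_{\pi',\iota}\cong\rho|_{G_{F'}}$.

By \cite[Lemma 4.1.2]{CHT}, we can compose $F$ with a soluble totally real extension of $F^+$ so that $V$ splits and $\pi$ acquires Iwahori-fixed vectors everywhere. Adjoin also a totally real multiquadratic field of degree $8$ in which $p$ and the primes below $V$ split completely. This ensures condition (4) of Theorem \ref{thm:special}. Call the resulting field $F_1$. Let $D$ be the product of $p$ and the primes that lie below $V$, ramify in $F_1$, or lie below a ramified place of $\pi$. Choose primes $l_1,l_2,l_3\equiv-1$ modulo $8D$ with
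\[ l_2\equiv1\bmod l_1,\qquad l_3\equiv1\bmod l_2,\qquad l_3\equiv-1\bmod l_1, \]
and put $F'=F_1(\sqrt{-l_1},\sqrt{-l_2},\sqrt{-l_3})$. The primes dividing $D$ split in all three fields $\bQ(\sqrt{-l_i})$, and each $l_i$ splits in one of them. So $V$ splits in $F'$ and condition (3) holds.

It remains to see that $\rho|_{G_{F'}}$ is generic at every finite place. (For Corollary \ref{cor:pure} this is immediate, since purity is preserved by restriction.) A Weil--Deligne representation is generic if and only if its Frobenius semisimplification is, because a unipotent operator on a non-zero space has a fixed vector. Let $(s,N)$ be Frobenius-semisimple. The cokernel of $[\,\cdot\,,N]:\End(s)\to\Hom(s,s(-1))$ is dual to the space of morphisms $(s,N)\to(s(1),N)$. Hence $(s,N)$ is generic exactly when the $\operatorname{Aut}(s)$-orbit of $N$ in $\Hom(s,s(-1))$ is open. In particular, two generic representations with the same $s$ are isomorphic, and if $(s,0)$ is generic then $N=0$ is the only possibility.

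The local components of a cuspidal representation have Whittaker models, so their parameters are generic \cite[Lemma 1.1.3]{All}. With hypothesis (2), the previous paragraph now gives $\WD(\rho|_{G_{F_v}})^{F\text{-ss}}\cong\rec^T(\iota^{-1}\pi_v)$ at every finite $v$. The restriction of this representation to a place $v'\mid v$ of $F'$ is $\rec^T(\iota^{-1}\pi'_{v'})$, which is generic because $\pi'$ is cuspidal.
\end{proof}

\begin{corollary}\label{cor:pure}
Let $F$, $\pi$ and $\iota$ be as in Theorem \ref{thm:general}. If $r_{\pi,\iota}(G_{F(\zeta_{p^\infty})})$ is enormous and $\WD(r_{\pi,\iota}|_{G_{F_v}})$ is pure for every finite place $v$, then $H^1_f(F,\ad r_{\pi,\iota})=0$.
\end{corollary}

\begin{proof}
If a Weil--Deligne representation $V$ is pure, then $V^\vee\otimes V(1)$ is pure of weight $-2$. The kernel of its monodromy operator has weights at most $-2$, so it contains no invariant vector. Thus $V$ is generic, and Theorem \ref{thm:general} applies.
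\end{proof}

\end{document}
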